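# The optimal storage capacity of Potts models for semantic memory retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, how many random concepts a Potts network with pairwise couplings can retrieve when the couplings are chosen optimally and a small fraction of errors is tolerated. The network has $N$ modules, $S$ active states per module and sparseness $a$. If each coupling has $B\gtrsim\log N$ bits, the storage capacity scales like
$$p_c\sim\frac{NS^2}{a\log(S/a)}\,\min\{B,\;N\log(S+1)\},$$
with constants that depend only on the error tolerance. The first factor is the known Hebbian law and the second diverges, so that at high precision $p_c$ is quadratic in $N$. We prove that this capacity is reached with symmetric couplings and asynchronous zero-temperature dynamics, from cues containing a vanishing fraction of the features, and that no pairwise network exceeds it. The retrievable information is therefore not limited to a fraction of a bit per synapse.

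## I. INTRODUCTION

A concept can be described as a combination of features, each represented in a different patch of cortex. If each patch is reduced to a unit with $S$ active states and one quiescent state, recalling a concept from a few features becomes a retrieval problem in a Potts network [1]. Kropff and Treves [2] studied this problem for Hebbian couplings, sparseness $a$ and $c_M$ connections per unit. For small $a/S$ their replica analysis gives
$$p_c\simeq\frac{c_MS^2}{4a\ln(S/a)}.\tag{1}$$
They related this law to the widely held, unproved belief that an autoassociative memory stores at most a fraction of a bit per synapse. The analysis was later extended to intermediate connectivity and local feedback [3].

Other work supports that belief. If every pattern must be an exact fixed point, optimal couplings still give a capacity linear in $N$, both for binary units [4, 5] and for Potts units [6]. The sharp thresholds recently obtained for linear associative memories also amount to a bounded information per parameter [7]. Larger numbers of memories have been obtained with patterns whose sparseness vanishes with $N$ [8], with specially structured patterns [9], and with interactions of higher order [10]. For random patterns and pairwise couplings, $O(N^2)$ bits is commonly taken as the total budget [11]. There is nevertheless a gap. Abu-Mostafa and St. Jacques [12] showed that distinguishing among binary networks takes order $N^3$ bits, although only $N$ arbitrary patterns can be made stable.

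Here we show that this larger amount of information can be retrieved. As in the calculation behind Eq. (1), we only ask for an attractor close to each pattern. The few units on which the two differ can then be used to read the couplings digit by digit, and to stabilize all the other units.

Two earlier ideas enter the construction. One is the extraction of many bits from a single weight, developed for networks with real-valued activations [13, 14]. The other is the simulation of an asymmetric network by a symmetric one driven by a counter, known for asynchronous [15] and for parallel dynamics [16]. In our setting the units are discrete and have no self-coupling, and all the auxiliary machinery must fit in a small fraction of them. We therefore give the construction in full.

The second section defines the model and states the result. The third describes retrieval in an auxiliary synchronous network, and the fourth realizes it as energy descent in a Potts network. We then consider diluted networks. Finally, an information capacity analysis provides the matching upper bound.

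## II. $S$-STATE FULLY CONNECTED NETWORKS

Each unit has a state $\sigma_i\in\{0,\dots,S\}$. For $k\ge1$ we write $x_i^k=\delta_{\sigma_ik}$ and call this variable a *neuron*. The local fields are
$$h_i^0=0,\qquad h_i^k=\sum_{j\ne i}\sum_{l=1}^SJ_{ij}^{kl}x_j^l-U_i^k .\tag{2}$$
For symmetric couplings, $J_{ij}^{kl}=J_{ji}^{lk}$, they derive from the Hamiltonian
$$H=-\frac12\sum_{i\ne j}\sum_{k,l}J_{ij}^{kl}x_i^kx_j^l+\sum_{i,k}U_i^kx_i^k .\tag{3}$$
This is the model of [2], with couplings and thresholds left free. Since $x_i^kx_i^l=\delta_{kl}x_i^k$, every quadratic polynomial in the neurons has the form (3), up to a constant. A network has *precision* $B$ if all its couplings and thresholds are integers smaller than $2^B$ in absolute value. The case $B=\infty$ stands for arbitrary real values.

Units are updated one at a time to the state of largest field, with ties broken at random. They may be visited in a fixed cyclic order, in random sweeps, or by independent uniform choices. We use two properties of these schemes. The order is independent of the patterns and of the cue. Also, every unit is visited in any $N^2$ consecutive updates, which over a polynomial time fails with probability at most $N^{O(1)}e^{-N}$.

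The entries of the $p$ patterns are independent, with
$$P(\xi_i^\mu=0)=1-a,\qquad P(\xi_i^\mu=k)=\tilde a\equiv a/S\le\tfrac12 .$$
A *cue* for $\xi^\mu$ is an initial state in which each unit independently equals $\xi_i^\mu$ with probability $\lambda$, and is set to $0$ otherwise. The pattern is *retrieved* if, with probability at least $1/2$ over the cue and the dynamics, the state eventually stays within Hamming distance $\varepsilon aN$ of it. The usual overlap [2] is then at least $1-2\varepsilon-o(1)$.

From now on logarithms are in base 2 unless another base is shown. We set
$$Q=S+1,\qquad L=\log(S/a)\ge1,\qquad B_*=\min\{B,\,c_M\log Q\},\qquad p_*=\frac{c_MS^2}{aL}\,B_* ,\tag{4}$$
where $c_M=N$ for full connectivity.

**Theorem.** *There is an absolute constant $C$ with the following property. Fix $S$, $a$ and $0<\varepsilon\le1/20$, and let $N\to\infty$ with $N^{-1/4}\le\lambda\le1/8$ and $C\log N\le B\le\infty$. With probability tending to 1 over the patterns:*

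*(i) If $p\le10^{-8}\varepsilon^3p_*$, there is a symmetric network of precision $B$ whose Hamiltonian has a strict local minimum within distance $\varepsilon aN$ of each pattern. For every $\mu$, the dynamics reaches the corresponding minimum from a cue for $\xi^\mu$, in $N^{O(1)}$ updates, with probability at least $1-3\lambda-o(1)$.*

*(ii) If $p\ge2p_*$, no network of precision $B$, symmetric or not, retrieves all the patterns.*

Thus polynomially bounded integer couplings already store order $N\log N$ patterns, and unrestricted couplings store order $N^2$. The case $S=1$, $a=1/2$ is the Hopfield network with unbiased patterns. Since $\varepsilon$ is arbitrary, it can be sent slowly to zero, which gives $N^{2-o(1)}$ patterns with overlap tending to 1.

Part (i) is proved in Sections III and IV, and part (ii) in Section VI.

## III. READ-OUT ANALYSIS

We first show how to read the patterns out of a small auxiliary network, which is synchronous and asymmetric and may have self-couplings.

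### A. Cell networks

A *cell* is a variable with finitely many values. We write $[\cdot]$ for an indicator. Each value $v$ of each cell has a *score* $F_v$, an affine function with integer coefficients of the indicators of the values of all cells. Scores may also depend affinely on some external binary inputs. In all the runs below, exactly one value of each cell has score $\ge1$ and the others have score $\le-1$. In one *step*, all cells simultaneously take their values of positive score. The *size* of the network is
$$\sum_{\text{cells}}\lceil(\text{number of values})/S\rceil .$$

Two-valued cells implement logical gates. For an AND gate, the score of the value 1 is $1-2(\text{number of false inputs})$ and the score of 0 is its negative. OR and NOT gates are similar. As is standard [17], a Turing machine with $\ell$ tape squares is simulated with constant slowdown by $O(\ell)$ gates, with chosen squares serving as output wires and with answers returned on input wires. We use one such machine, the *controller*, with $O(\log^2N)$ squares. Neither its program nor its initial tape depends on the patterns.

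The controller acts on larger cells through *decoders*. A decoder is a cell with an idle value 0 and other values labelled by strings of $O(\log N)$ bits. It reads a label and an enable bit from the controller. A value $v\ne0$ has the score of the AND gate that checks that the enable bit is on and that the label is that of $v$. The idle value has score $1-2[\text{enable on}]$. Labels are changed only while the enable bit is off, and the controller waits a constant number of steps for each command to take effect.

### B. Reading a coupling

We now store $A^2$ arbitrary integers $0\le W_{uv}<Q^n$, with $1\le u,v\le A$, in cells of total size $O(A/S+n)$. We put $W_{0v}=W_{u0}=0$ and use the following cells:

- two decoders $R$ and $V$, with values $0,\dots,A$;
- a decoder $\Pi$, with nonzero values $(t,k)$, where $0\le t<n$ and $0\le k\le S$;
- $n$ digit cells $Z_t$, with values $0,\dots,S$, which represent the number $Z=\sum_tQ^tZ_t$;
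- a comparator, with values $(v,\pm)$, where $0\le v\le A$.

The value $k$ of $Z_t$ has score
$$2[Z_t=k]-1+4[\Pi=(t,k)]-2\sum_{k'}[\Pi=(t,k')] .\tag{5}$$
Hence $Z_t$ takes the value $k$ when $\Pi=(t,k)$, and keeps its value when it is not addressed. The value $(v,\pm)$ of the comparator has score
$$\pm\Big(2\sum_uW_{uv}[R=u]-2Z+1\Big)-2Q^n\big(1-[V=v]\big).\tag{6}$$
The first bracket is odd and smaller than $2Q^n$ in absolute value. If $R=u$ and $V=v$, the only positive score is therefore that of $(v,+)$ when $W_{uv}\ge Z$, and that of $(v,-)$ otherwise. An OR gate over the values $(v,+)$ reports the outcome to the controller.

To read $W_{uv}$, the controller selects $u$ and $v$ and sets all digits to zero. For $t=n-1,\dots,0$ it tries $Z_t=S,S-1,\dots,0$ and keeps the first value that gives the outcome $+$. This recovers the digits of $W_{uv}$ in turn, and the controller retains the one it needs.

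We choose
$$A=\Big\lfloor\frac{\varepsilon NS}{100}\Big\rfloor,\qquad n=\Big\lfloor\min\Big\{\frac{\varepsilon N}{100},\frac{B}{2\log Q}\Big\}\Big\rfloor .\tag{7}$$
The cells above have total size $4A/S+4n+O(1)$ at most. Each digit holds $\lfloor\log Q\rfloor\ge\frac12\log Q$ bits, so the table $W$ holds at least
$$(1-o(1))\,\tfrac12\,(\varepsilon/100)^3N^2S^2B_*\tag{8}$$
bits. Any one of them can be read in $N(\log N)^{O(1)}$ steps.

### C. The retrieval program

Since $p=O(N^2)$, with high probability every pattern has at most $2aN$ active units. We number the neurons from 1 to $NS$ and describe a pattern by the gaps between its active neurons, using a Golomb code [18]. With $\beta=\lceil L\rceil$, a gap $\Delta$ is written as $\lfloor\Delta/2^\beta\rfloor$ ones, a zero, and $\beta$ bits for the remainder. This takes at most
$$NS/2^\beta+2aN(\beta+1)\le7aNL$$
bits. With a header giving the number of gaps, each pattern fits in a record of $\lfloor8aNL\rfloor$ bits. By Eq. (8), the table $W$ has room for $10^{-8}\varepsilon^3p_*$ records. The controller can compute any $\xi_i^\mu$ by scanning record $\mu$, in $N^2(\log N)^{O(1)}$ steps.

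The cue is read from $\lceil\sqrt N\rceil$ pairs of Potts units, described in Section IV C. The neurons of the first unit of each pair are the external inputs. Each enters one AND gate, together with a label and an enable bit, and one OR gate collects the results. The controller can thus inspect any input. While the enable bit is off, the sign of no score depends on the inputs.

The program has three stages.

1. Wait at least $N^2$ steps, with the inputs disabled.
2. For each $\mu$, count the pairs whose state is nonzero and equals the entry of $\xi^\mu$ at one of the two members. Select the first $\mu$ with the largest count.
3. Write the selected pattern block by block, as described in Section IV D, and then remain idle.

Stage 2 evaluates $O(p\sqrt N)$ entries, and stage 3 will take $N^3(\log N)^{O(1)}$ steps. For large $N$ the program ends in fewer than $N^5$ steps. The controller, the input gates and the output decoders of Section IV D have size $o(N)$. The whole cell network therefore has size at most
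$$0.08\,\varepsilon N+o(N).\tag{9}$$

## IV. ENERGY ANALYSIS

We now build a Hamiltonian whose asynchronous descent carries out this program. It is the sum of the terms introduced below. A Potts state that is not explicitly used gets threshold 1 and no couplings. It acts on other units like the state 0, and is never chosen in an update.

### A. Layers

We make three copies of the cell network, called layers and indexed by $g$ modulo 3. In each layer, the values of a cell are assigned to the active states of Potts units, $S$ values per unit. This gives a *main* neuron $x_v^g$ for each value $v$. Every such unit has a twin unit, with neurons $\bar x_v^g$. By Eq. (9), the layers occupy at most $0.48\,\varepsilon N+o(N)$ units.

A layer is *full* if its active main neurons describe a state of the cell network and the twins agree with them. It is *empty* if all its neurons are off.

An empty layer can be made to stand for the initial state of the cell network. In each score, subtract from the coefficients of the values of a cell the coefficient of its initial value, and add that coefficient to the constant term. This changes nothing on full layers, and on an empty layer it gives the scores of the initial state.

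Let $\Sigma$ be the sum of the absolute values of all coefficients in the resulting scores, constants included, and let $K=4\Sigma+1$. We take
$$H_{\rm lay}=\sum_{g,v}\Big\{K\bar x_v^g-x_v^g\Big[F_v(x^{g-1})+2K\bar x_v^g-K(1-e_{g-1})-4K(1-e_g+\psi)\Big]\Big\}.\tag{10}$$
The signals $e_0,e_1,e_2,\psi\in\{0,1\}$ are supplied by a clock, and $\psi=0$ until the end of the run. After the start-up of Section IV C, the remaining terms of $H$ change the field on any layer neuron by less than 1.

The field on a twin neuron is $K(2x_v^g-1)$ up to this correction, so twins follow their main units. The field on $x_v^g$ is the square bracket in Eq. (10), plus a back-action from layer $g+1$. The back-action is at most $\Sigma$ in absolute value, and vanishes when that layer is empty. This gives three modes.

- **Clear.** If $e_g=0$ or $\psi=1$, all main fields in layer $g$ are negative, and the layer empties.
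- **Hold.** If $e_g=1$ and $e_{g-1}=\psi=0$, a main field differs from $K(2\bar x_v^g-1)$ by less than $K$. A full or empty layer does not change.
- **Fill.** Let $e_g=e_{g-1}=1$ and $\psi=0$. Suppose that layer $g-1$ holds a state, and that layers $g$ and $g+1$ start empty. The main field differs from $F_v+2K\bar x_v^g$ by less than 1. Exactly the neurons of positive score turn on, followed by their twins. Layer $g$ thus acquires the next state of the cell network.

In each mode at most one neuron of a unit has a positive field, and the order of the updates does not affect the outcome.

Let $\tau_g$ be the number of active twin neurons in layer $g$, divided by the number of cells. A fill is complete exactly when $\tau_g=1$, and a clear exactly when $\tau_g=0$.

### B. The clock

The clock is made of *relays*, a symmetric version of the waiting elements of self-timed circuits [19]. A relay has two units $s,r\in\{0,1\}$, an input $u\in\{0,1\}$ and a test $\tau\in[0,1]$. Both $u$ and $\tau$ are affine functions of other neurons, and $\tau$ is either 0, or 1, or at least $1/N$ away from both. The energy of a relay is
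$$H_{\rm rel}=\tfrac12Gr-s\Big[G(u+r-1)+\eta\big(\tau-1+\gamma+(1-2\gamma)r\big)\Big],\tag{11}$$
with $\gamma=1/(2N)$, $\eta=1/10$ and a large strength $G$.

The field on $r$ is $G(s-\frac12)$ plus other contributions, which we will keep below $G/2$. Hence $r$ copies $s$. When $u=r$, the term in $G$ keeps $s$ equal to $r$. When $u\ne r$, the field on $s$ is
$$\eta(\tau-1+\gamma)\quad\text{if }u=1,\qquad\qquad\eta(\tau-\gamma)\quad\text{if }u=0 .$$
So, starting from $s=r\ne u$, *nothing moves until $\tau=u$, and then $s$ and $r$ take the value $u$, in this order.* The field on $s$ is always at least $\eta\gamma$ in absolute value.

We use levels $j=0,\dots,M$, where $M=\lceil5\log_3N\rceil$. Level $j$ has three relays, with outputs $r_{j1},r_{j2},r_{j3}$. Their inputs are $\phi_j,r_{j1},r_{j2}$ respectively, where
$$\phi_M=1,\qquad\phi_{j-1}=\phi_j-r_{j1}+r_{j2}.\tag{12}$$
Their tests are
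$$(\tau_1,\ 1-\tau_0,\ \tau_2)\quad\text{for }j=0,\qquad(r_{j-1,3},\ 1-r_{j-1,3},\ r_{j-1,3})\quad\text{for }j\ge1 .$$
The signals in Eq. (10) are
$$e_0=1-r_{01},\qquad e_1=\phi_0,\qquad e_2=r_{02},\qquad\psi=r_{M3}.$$

Relay $(j,i)$ is given strength $G_{ji}=20^{\,3j+4-i}KN$. Its output enters the inputs of weaker relays only, with coefficients $\pm1$, which contributes at most $G_{ji}/19$ to its field. The output also enters at most one of the four signals, which contributes at most $4KN$, including the term in Eq. (13) below. Terms proportional to $\eta$ contribute less than 1. The total is below $G_{ji}/2$, as required.

Consider level 0. If $\phi_0$ goes from 0 to 1, the first three rows of the following table are executed in order. If it then returns to 0, the last three are executed.

| $(e_0,e_1,e_2)$ | operation | awaited condition | output that then flips |
|---|---|---|---|
| $(1,1,0)$ | fill layer 1 from layer 0 | $\tau_1=1$ | $r_{01}$ |
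| $(0,1,0)$ | clear layer 0 | $\tau_0=0$ | $r_{02}$ |
| $(0,1,1)$ | fill layer 2 from layer 1 | $\tau_2=1$ | $r_{03}$ |
| $(0,0,1)$ | clear layer 1 | $\tau_1=0$ | $r_{01}$ |
| $(1,0,1)$ | fill layer 0 from layer 2 | $\tau_0=1$ | $r_{02}$ |
| $(1,0,0)$ | clear layer 2 | $\tau_2=0$ | $r_{03}$ |

In every fill, the source layer is in hold mode and the third layer is empty. Each change of $\phi_0$ therefore produces at least one correct step of the cell network.

Say that level $j$ is *at rest* if all relay units of levels $\le j$ equal $\phi_j$ and the last layer operation is complete. We claim that if $\phi_j$ changes from rest and is then held, $\phi_0$ changes exactly $3^j$ times, always from rest. Level $j$ then comes to rest again, and the flip of $r_{j3}$ is its last move.

For $j=0$ this is the table. For $j\ge1$, let $\phi_j$ change to the value $w$. By Eq. (12), $\phi_{j-1}$ also changes to $w$.

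- The first relay waits for $r_{j-1,3}=w$, which by induction means that level $j-1$ is at rest. It then flips, making $\phi_{j-1}=1-w$.
- The second relay waits for $r_{j-1,3}=1-w$. It then flips, making $\phi_{j-1}=w$.
- The third relay waits for $r_{j-1,3}=w$, and flips last.

Thus $\phi_{j-1}$ changes three times, always from rest, which proves the claim.

If all layer and clock units start at zero, the system is in the situation just after a change of $\phi_M$ from 0 to 1. It performs at least $3^M\ge N^5$ steps, which completes the program. Then $\psi$ becomes 1 and the layers empty. The relays all have $u=r$ and do not move again.

### C. Start-up and capture of the cue

The cue may activate some layer and clock units, so these must first be reset. Let $Y$ be the number of their active neurons. We add the term $K_*(1-r_*)Y$, where $K_*$ is 1 plus the sum of the absolute values of all other coefficients of $H$, excluding those of the next relay. Here $r_*$ is the output of a start relay $(s_*,r_*)$. This relay has input 1, test $1-Y/N$ and strength $4NK_*$, and uses $\eta/4$ in place of $\eta$.

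Suppose that the cue leaves $s_*$, $r_*$ and $\psi$ silent, which has probability at least $1-3\lambda$. While $r_*=0$, each layer or clock unit goes to zero at its first visit and stays there. When $Y=0$ the start relay fires, and it remains on permanently. The term in $K_*$ then vanishes and the run begins. The start relay's test changes other fields by at most $\eta/(4N)<\eta\gamma$, so it does not disturb the other relays.

Each input pair $(i,i')$ has energy
$$\sum_k\Big[(K+4K\psi)\,(x_i^k+x_{i'}^k)-2Kx_i^kx_{i'}^k\Big].\tag{13}$$
The back-action from the three layers is at most $3\Sigma<K$. While $\psi=0$, the first member to be visited therefore copies the other, and the pair keeps that state. Each step takes at least one update, so all pairs have settled by the end of stage 1 of the program. When $\psi=1$, the pairs become silent.

Each pair thus holds the cue's value at one of its members, chosen independently of the cue and of the patterns. The cued pattern attains the largest possible count in stage 2. A given rival pattern is excluded by each pair independently, with probability
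$$\lambda a(1-\tilde a)^2\ge\lambda a/4 .$$
Summed over all ordered pairs of patterns, the probability of a tie is at most $p^2\exp(-aN^{1/4}/4)$. By Markov's inequality, with high probability over the patterns, every cued pattern is selected correctly with probability at least $1-1/N$.

### D. Holding the retrieved pattern

The remaining units must keep the pattern after the layers have emptied. We divide them into blocks of $\rho$ *data* units and $\nu=\lceil\log_Q(\rho S+1)\rceil$ *check* units, leaving a bounded number unused. The constant $\rho$ is chosen so that $\nu\le\varepsilon a\rho/4$. For block $b$, with check units $\sigma_{b,0},\dots,\sigma_{b,\nu-1}$, define
$$\Delta_b=\sum_{i\ \text{data unit of}\ b}\sigma_i-\sum_{t=0}^{\nu-1}Q^t\sigma_{b,t}.$$
This is linear in the neurons, and $|\Delta_b|<Q^\nu$. A *codeword* is a state of a block with $\Delta_b=0$. Any choice of the data extends to a unique codeword, and changing one unit of a codeword makes $\Delta_b^2\ge1$.

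To write one block without disturbing the others, we address the blocks through sets with small intersections, as in superimposed codes [20]. Let $D=4Q^{2\nu}+3$, and let $q$ be a prime between $\sqrt N$ and $3\sqrt N$. Assign to each block a different affine function $f_b:\mathbb F_q\to\mathbb F_q$. Two of these functions agree at no more than one of the points $1,\dots,D$.

The cell network contains $D$ output decoders with a common enable bit. Decoder $d$ has nonzero values $(d,z,y)$, where $z\in\mathbb F_q$ and $y$ is a codeword. Their total size is $O(\sqrt N)$. Let $\mathcal A_b(y)$ be the number of units of block $b$ that agree with $y$, which is affine in the neurons. We add
$$H_{\rm out}=\frac1{2N}\sum_b\Big\{4\Delta_b^2-\sum_g\sum_{d=1}^D\sum_yx^g_{(d,f_b(d),y)}\,\mathcal A_b(y)\Big\}.\tag{14}$$
This changes the field on a main neuron by at most $1/2$. Together with the terms proportional to $\eta$, it respects the bound assumed after Eq. (10).

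To write $y$ in block $b$, the controller sets decoder $d$ to $(d,f_b(d),y)$ for every $d$. It maintains these values for more than $N^2$ steps, and then returns the decoders to idle. Each block is written once, with the codeword whose data are the entries of the selected pattern.

During the run, the active main neurons of a layer all belong to a single state of the cell network. A layer that addresses another block therefore has at most one active neuron acting on block $b$. Measuring energies in units of $1/(2N)$, we obtain two facts.

*Writing succeeds.* For at least $N^2$ consecutive updates, some full layer displays $(b,y)$. Moving a unit of block $b$ to its value in $y$ then gains at least $D$ from that layer. It loses less than $4Q^{2\nu}$ from the first term of Eq. (14), and at most 2 from the other layers. Every unit of the block is visited during this time, so the block reaches $y$, whatever its previous state.

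*Written blocks persist.* Changing one unit of a written block costs at least 4. Layers that address this block only favour its codeword, and layers that address other blocks contribute at most 3 in total. The block therefore never changes again.

### E. Storage capacity

In the final state the layers and the input pairs are silent, the relays are on, and the blocks hold their codewords. This state depends only on the selected pattern. Every unit strictly prefers its current state, so it is a strict local minimum of $H$.

The final state equals $\xi^\mu$ on all data units. The positions of the layers do not depend on the patterns, so with high probability each pattern has at most $0.48\,\varepsilon aN+o(N)$ active units there. There are at most $\varepsilon aN/4$ check units, and $o(N)$ other units. The distance from the pattern is therefore at most
$$0.73\,\varepsilon aN+o(N)<\varepsilon aN .\tag{15}$$

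The layer and clock units make polynomially many moves. Until they finish, at least one of these moves occurs in any $N^2$ updates, so the retrieval time is polynomial.

It remains to check the precision. We have $K\le Q^nN^{O(1)}$ and $20^{3M}=N^{O(1)}$, and all coefficients have a common denominator of order at most $N^2$. Multiplying $H$ by this denominator does not affect the dynamics. It gives integers bounded by $Q^nN^{C'}$ for large $N$, with $C'$ an absolute constant. By Eq. (7), $Q^n\le2^{B/2}$, so the network has precision $B$ if $C>2C'$. This proves part (i) of the theorem.

## V. DILUTED NETWORKS

The same law can be reached with any diverging connectivity, if the connections are arranged in clusters. Let $c_M\to\infty$ divide $N$, and partition the network into fully connected groups of $c_M$ units. Assume that $B\ge C\log c_M$ and $c_M^{-1/4}\le\lambda\to0$.

Apply the construction separately in each group, with $p\le10^{-8}\varepsilon^3p_*$ and $p_*$ given by Eq. (4). The update order restricted to a group is again one of the schemes of Section II.

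The event in part (i) fails in a given group with probability $o(1)$. By Markov's inequality, with high probability it fails in only a fraction $o(1)$ of the groups. In each remaining group, retrieval of any given pattern fails with probability $o(1)$. A second use of Markov's inequality shows that the failures affect only $o(N)$ units, with probability $1-o(1)$. Equation (15) then holds for the whole network, and all patterns are retrieved.

The upper bound in the next section holds for every fixed graph with at most $c_M$ inputs per unit. With the best such graph, the capacity is thus of order $p_*$. At unrestricted precision,
$$p_c\sim\frac{c_M^2S^2}{a}\,\frac{\log(S+1)}{\log(S/a)},\tag{16}$$
which exceeds Eq. (1) by a factor of order $c_M\log(S+1)$.

## VI. INFORMATION CAPACITY

We now prove part (ii), for any fixed graph with at most $c_M$ inputs per unit. We count the distinct dynamics, in the spirit of [4, 12], and then bound the probability that any one of them retrieves a random pattern.

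A family of $m$ linear forms on $\mathbb R^d$ takes at most
$$\sum_{j\le d}2^j\binom mj\le(2m+1)^d\tag{17}$$
sign vectors, zeros included. This follows by induction on $m$, since a new hyperplane splits each region that it cuts into three.

The update rule of a unit is determined by the signs of $h_i^k-h_i^l$ over all states of its inputs. These are at most $Q^{c_M+1}S/2$ linear forms in at most $c_MS^2+S$ parameters. Moreover, each parameter takes fewer than $2^{B+1}$ values. The number $\mathcal N$ of distinct dynamics therefore satisfies
$$\log\mathcal N\le N(c_MS^2+S)\min\{B+1,\,(c_M+2)\log Q\}=(1+o(1))\,Nc_MS^2B_* .\tag{18}$$

Fix one dynamics and draw a random pattern $\xi$. Condition on the cued positions, on the values of $\xi$ there, and on the randomness of the updates. The trajectory is then fixed, while the uncued part of $\xi$ keeps its original distribution.

Choose a state that the trajectory visits infinitely often. If the run succeeds, $\xi$ lies within distance $\varepsilon aN$ of that state. For $\varepsilon\le1/20$, the number of such configurations is at most
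$$\Big(\frac{eS}{\varepsilon a}\Big)^{\varepsilon aN}\le2^{\varepsilon(1+\log(e/\varepsilon))aNL}\le2^{0.339\,aNL}.$$
An uncued part with at least $0.87aN$ active units has probability at most $2^{-0.87aNL}$. The probability of a successful run with such an uncued part is thus at most $2^{-0.531aNL}$.

Call a pattern *typical* if it has at least $0.999aN$ active units. Since $\lambda\le1/8$, its uncued part has at least $0.87aN$ active units with probability $1-o(1)$. A retrieved pattern succeeds with probability at least $1/2$. For large $N$ it follows that
$$P(\xi\text{ is typical and retrieved})\le(2+o(1))\,2^{-0.531aNL}\le2^{-0.53aNL}.$$

It suffices to consider $p=\lceil2p_*\rceil$. All the patterns are then typical with high probability. By independence and Eq. (18), the probability that they are typical and that some network retrieves them all is at most
$$\mathcal N\,2^{-0.53\,paNL}\le2^{-(0.06-o(1))Nc_MS^2B_*}\to0 .$$
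This proves part (ii).

Each module carries at least $aL$ bits of a pattern. Our construction recalls at least $(1-\varepsilon)N$ modules exactly, and only a fraction $\lambda$ of them is supplied by the cue. Dividing the recalled information by the $Nc_MS^2$ synaptic variables, and using the upper bound, we find at optimal load
$$\frac{\text{retrievable information}}{\text{number of synaptic variables}}\sim\min\{B,\;c_M\log(S+1)\}\ \text{ bits}.\tag{19}$$
A constant fraction of the bits in the couplings can be recalled, until the precision reaches about $c_M\log(S+1)$. Further precision does not increase the order of the capacity.

The tolerance to errors is essential here, as the classical argument of [4] shows. Suppose that $p\simeq10d/a$ patterns, with $d=NS^2$, had to be exact strict fixed points. Given the entries of the other units, Eq. (17) allows at most
$$(e\,pQS/d)^d\le2^{7.8\,dL}$$
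choices for the $p$ entries of the first unit. Each choice with at least $0.9ap$ active entries has probability at most $2^{-(9-o(1))dL}$. Exact storage is therefore limited to about $10NS^2/a$ patterns. The capacity is at most linear in $N$ at $\varepsilon=0$, and is quadratic at every $\varepsilon>0$.

## VII. DISCUSSION

The factor $S^2/(a\log(S/a))$ found by Kropff and Treves remains in the optimal capacity. It is the ratio between the number of couplings joining two modules and the information carried by one module. What changes is the information that each coupling can return. A coupling read once, through a threshold, returns little. In a recurrent network the same coupling can be compared with a sequence of values, each chosen according to the previous answers. This allows the order $N^3$ bits counted in [12] to be recalled as random patterns, by energy descent alone.

The result concerns what the Potts architecture permits, and it has several limitations. The couplings are not Hebbian, and the thresholds differ between units. The constant in the lower bound is very small and retrieval takes a long, though polynomial, time, so the gain is asymptotic. The basins contain the partial cues considered here, but we do not claim that they contain a ball around each attractor. For diluted networks, the lower bound uses clustered connections and does not cover random dilution.

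It remains open whether the dependence on $\varepsilon$ can be improved, and how much of the gain survives with local learning rules or short retrieval times. Any proof of a limit of a fraction of a bit per synapse must use some further restriction of this kind, since the limit does not follow from pairwise couplings and attractor dynamics alone.
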